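\documentclass[12pt,a4paper]{amsart}

\usepackage[left=2.5cm, top=3cm, bottom=3cm, right=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ia}{\mathfrak{a}}
\newcommand{\la}{\lambda}
\newcommand{\pr}{\partial}
\newcommand{\cc}[1]{(\!(#1)\!)}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Lie}{Lie}
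\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\D}{D}

\begin{document}

\title[Rota-Baxter operators and Frobenius manifolds]{Necessary and sufficient conditions in the $r$-matrix like approach to Frobenius manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which linear operators generate pre-Frobenius manifolds in Szablikowski's $r$-matrix like scheme. They are the Rota-Baxter operators, of possibly non-constant weight, that become self-adjoint after composition with a twisted derivation. Sufficiency is proved on every algebra. Necessity is proved on reduced algebras under two nondegeneracy conditions, and none of these three assumptions can be dropped. Under them the flatness of the metric follows from the other axioms. On the field of formal Laurent series all continuous solutions are found. They are given by the polynomials of degree at most two.
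\end{abstract}

\maketitle

{\small \tableofcontents}

\section{Introduction}

Many Frobenius manifolds \cite{Dub} are spaces of Lax functions on which the contravariant metric and the product of $1$-forms depend linearly on the Lax function. Szablikowski \cite{Sz} isolated the algebra behind this fact, in analogy with the theory of classical $r$-matrices \cite{Sem}. Take a commutative algebra $\A$ with a trace and an invariant derivation $a\mapsto a'$, and a linear operator $\ell$ on $\A$. To each point $\la\in\A$ one attaches a product and a metric:
\begin{equation}\label{data}
\alpha\circ\beta=\ell(\la'\alpha)\beta+\alpha\,\ell(\la'\beta),\qquad
\eta_\la(\alpha,\beta)=\tr(\alpha\circ\beta).
\end{equation}
The main theorem of \cite{Sz} (Theorem 5.4 there) says that the metric is flat, the counity is closed and the covariant derivative of the product is symmetric, under two assumptions. The first is the Rota-Baxter identity
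\begin{equation}\label{RB}
\ell\bigl(\ell(a)b+a\ell(b)\bigr)-\ell(a)\ell(b)=\kappa\,ab
\end{equation}
with a scalar weight $\kappa$. The second is the relation
\begin{equation}\label{old}
\ell(b')+\ell^*(b)'=0 .
\end{equation}
At the end of Section 4 of \cite{Sz} it is asked when a Rota-Baxter operator defines a Frobenius structure.

In this article the two sufficient conditions are replaced by exact ones. The weight in \eqref{RB} is allowed to be any element of $\A$, and \eqref{old} becomes
\begin{equation}\label{new}
\ell(b'+\phi b)+\ell^*(b)'-\phi\,\ell^*(b)=0
\end{equation}
for some $\phi$ in the ring of quotients of $\A$. We show that \eqref{RB} and \eqref{new} imply the conclusions of the theorem of \cite{Sz}, with a modified connection. Our principal result is the converse. Let $\ell$ be an arbitrary operator with an adjoint, and suppose only that, for all $\la$, the metric is invariant and the covariant derivative of the product is symmetric. Then \eqref{RB} and \eqref{new} hold, $\kappa'=4\phi\kappa$, and consequently the metric is flat. This requires that $\A$ has no nilpotents and that neither the derivation nor $\ell$ vanishes on a nonzero ideal. So it applies to every integral domain with a nonzero derivation, and in particular to the algebras of Laurent series and of meromorphic functions used in \cite{Sz}.

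Work after \cite{Sz} has mostly enlarged the supply of examples. The infinite-dimensional manifolds of \cite{CDM,WX} were followed by those underlying the genus zero Whitham hierarchies \cite{MWZ,Ma}. The product in \cite{MWZ} has the form \eqref{data} on an algebra of pairs of functions, which is reduced but not a domain. The same algebraic identities were applied to hierarchies of Manakov-Santini type in \cite{Sz2}. We know of no earlier converse to the theorem of \cite{Sz}. Some of our ingredients are known. Non-scalar weights occur in \cite[Section 3]{Sz}, in connection with associativity, and in \cite{Gon}. Flat metrics that are linear in the coordinates correspond to Novikov algebras \cite{BN}, and in that theory the twist of a derivation by a multiplication operator is standard \cite{Xu}.

In Section~\ref{pre} the axioms are written as polynomial identities on $\A$. In Section~\ref{alg} we show that invariance of the metric is equivalent to \eqref{RB}. In Section~\ref{obs} we compute, for an arbitrary Rota-Baxter operator, the obstruction to the symmetry of the derivative of the product. The main Theorem~\ref{main} is proved in Section~\ref{man}. In Section~\ref{lau} we find all continuous solutions on the field of Laurent series. Besides the two families of \cite{Sz} there are exactly two others, which lead to the superpotentials of \cite{Zuo} and \cite{DSZZ}. That section ends with counterexamples showing that each assumption of the converse is needed.

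As in \cite{Sz}, the operator $\ell$ does not depend on the point $\la$. Our converse concerns operators that work for all $\la$, or for a sufficiently large family of submanifolds. For a single submanifold we obtain an exact criterion for the symmetry axiom, but not for flatness.

\section{Linear metrics and pre-Frobenius manifolds}\label{pre}

\subsection{Algebraic setting}

Let $\A$ be a commutative associative unital algebra over $\mathbb R$ or $\C$, with a linear form $\tr$ such that the pairing $\tr(ab)$ is nondegenerate. Let $\pr\colon a\mapsto a'$ be a derivation with $\tr a'=0$. By an \emph{operator} we mean a linear map $\A\to\A$ that has an adjoint with respect to this pairing. Elements of $\A$ are identified with multiplication operators. We fix an operator $\ell$ and put $r=\ell^*$.

An ideal is \emph{dense} if its annihilator is zero. Products of dense ideals are dense. Every multilinear form that we meet can be written as $\tr(ax)$ with respect to any one of its arguments $a$. It therefore vanishes as soon as it vanishes for $a$ in a dense ideal. We refer to this argument by the words ``by density''.

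We call an operator $S$ \emph{faithful} if it vanishes on no nonzero ideal. Equivalently, the image of $S^*$ generates a dense ideal. On a domain every nonzero operator is faithful.

Let $\hat\A\supset\A$ be the complete ring of quotients of $\A$ \cite[\S2.3]{Lam}. It is a commutative ring with the following properties. Each of its elements multiplies some dense ideal into $\A$. Each $\A$-linear map from a dense ideal to $\A$ is the multiplication by an element of $\hat\A$. No nonzero element is annihilated by a dense ideal. For a domain, $\hat\A$ is the field of fractions.

\subsection{Admissible submanifolds}

A \emph{pre-Frobenius manifold} carries a flat metric and a commutative associative product $*$ of vector fields with a flat unit, such that the tensor $c$ given by the scalar product of $X*Y$ and $Z$ is totally symmetric, and so is $\nabla c$. It is a \emph{Frobenius manifold} of charge $d$ if, in addition, there is a vector field $E$ with $\nabla\nabla E=0$ and $\Lie_E*=*$ whose Lie derivative multiplies the covariant metric by $2-d$.

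We write $u=\la'$ and $\alpha\diamond\beta=\alpha\,r(\beta)+r(\alpha)\beta$. Then \eqref{data} gives
\[
\eta_\la(\alpha,\beta)=\tr(u\,\alpha\diamond\beta)=\tr(\alpha^\sharp\beta),\qquad
\alpha^\sharp=\ell(u\alpha)+u\,r(\alpha).
\]
Let $\A_M\subset\A$ be a finite-dimensional submanifold. As in \cite{Sz}, its tangent spaces are subspaces of $\A$, and the directional derivatives $\D_X$ along it obey the Leibniz rule and commute with $\tr$, $\pr$, $\ell$ and $r$. Each $\alpha\in\A$ defines the closed $1$-form $d\tr(\alpha\la)$, which we call \emph{constant}. The constant forms from any dense ideal span the cotangent spaces.

We call $\A_M$ \emph{admissible} if $T_\la\A_M=\{\alpha^\sharp:\alpha\in\A\}$ at each of its points. In this case $T^*_\la\A_M=\A/\ker\sharp$, and $\eta$ is a nondegenerate contravariant metric on $\A_M$.

\subsection{Polynomial form of the axioms}

Since $\eta_\la$ is linear in $\la$, we have $\D_X\eta=\eta_X$. For constant arguments put
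\begin{align*}
c(\alpha,\beta,\gamma)&=\eta_\la(\alpha\circ\beta,\gamma),\\
2T(\alpha,\beta,\gamma)&=\eta_{\alpha^\sharp}(\beta,\gamma)+\eta_{\gamma^\sharp}(\alpha,\beta)-\eta_{\beta^\sharp}(\alpha,\gamma),\\
F(\alpha;\beta,\gamma,\delta)&=\D_{\alpha^\sharp}c(\beta,\gamma,\delta)-T(\alpha,\beta,\gamma\circ\delta)-T(\alpha,\gamma,\beta\circ\delta)-T(\alpha,\delta,\beta\circ\gamma).
\end{align*}
These are multilinear forms on $\A$, defined at every $\la\in\A$. Consider the conditions
\begin{itemize}
\item[(F1)] $c$ is symmetric in its three arguments;
\item[(F2)] $F$ is symmetric in its four arguments.
\end{itemize}

On an admissible submanifold, (F1) is the invariance of the metric. It makes $\ker\sharp$ an ideal for $\circ$, so that the product $\alpha^\sharp*\beta^\sharp=(\alpha\circ\beta)^\sharp$ is well defined. The Koszul formula for closed forms reads
\begin{equation}\label{koszul}
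\eta_\la(\nabla_{\alpha^\sharp}\beta,\gamma)=T(\alpha,\beta,\gamma).
\end{equation}
Hence, given (F1), we have $F(\alpha;\beta,\gamma,\delta)=(\nabla_{\alpha^\sharp}c)(\beta,\gamma,\delta)$, and (F2) is the symmetry of $\nabla c$.

\begin{definition}
The operator $\ell$ is \emph{potential} if {\rm(F1)} and {\rm(F2)} hold at every $\la\in\A$.
\end{definition}

Both conditions are quadratic in $\la$. So $\ell$ is potential whenever \eqref{data} defines pre-Frobenius structures on a family of admissible submanifolds whose union lies on no quadric of $\A$.

The next lemma lets us treat $u$ as an arbitrary element of $\A$, and not only as a derivative.

\begin{lemma}\label{ext}
Let $\pr$ be faithful. Suppose that a multilinear form $\tr\bigl(v\,C(\alpha_1,\dots,\alpha_k)\bigr)$ is a sum of terms, each of which depends on $v$ and on some $\alpha_i$ only through $v\alpha_i$. If the form vanishes for all $v\in\pr\A$, then it vanishes identically.
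\end{lemma}
\begin{proof}
By assumption all values of $C$ are killed by $\pr$. For $f\in\A$, let $f_0$ and $f_i$ be the operations of multiplying the arguments $v$ and $\alpha_i$ by $f$. The product $\prod_{i=1}^k(f_0-f_i)$ annihilates the form. This gives $q(f)=0$, where $q$ is a polynomial with coefficients in $\ker\pr$ whose coefficient in degree $k$ is $C=C(\alpha_1,\dots,\alpha_k)$.

If $(f')^jq^{(i)}(f)=0$, then differentiating and multiplying by $f'$ gives $(f')^{j+2}q^{(i+1)}(f)=0$. Thus $(f')^{2k}C=0$ for all $f$. By polarization, $C$ is annihilated by a power of the dense ideal generated by $\pr\A$. Hence $C=0$.
\end{proof}

For an identity that is quadratic in $u$, we polarize in all arguments and apply the lemma to each copy of $u$ in turn.

\section{Invariant metrics and the Rota-Baxter identity}\label{alg}

\subsection{Variable weight}

From now on the weight $\kappa$ in \eqref{RB} is an element of $\A$. The first assertion below is taken from \cite[Section 3]{Sz}.

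\begin{proposition}\label{inv}
If $\ell$ satisfies \eqref{RB}, then $\circ$ is associative and {\rm(F1)} holds for all $\la$. Conversely, if $\pr$ is faithful and {\rm(F1)} holds for all $\la$, then $\ell$ satisfies \eqref{RB} for some $\kappa\in\A$.
\end{proposition}
\begin{proof}
Let $K(a,b)$ be the left-hand side of \eqref{RB}. Then
\begin{equation}\label{triple}
(\alpha\circ\beta)\circ\gamma=\gamma K(u\alpha,u\beta)+\alpha\,\ell(u\beta)\ell(u\gamma)+\beta\,\ell(u\alpha)\ell(u\gamma)+\gamma\,\ell(u\alpha)\ell(u\beta).
\end{equation}
This is totally symmetric if $K(a,b)=\kappa ab$, which proves the first assertion.

Put $k(a,b,\gamma)=\tr(\gamma K(a,b))$. Condition (F1) means that $k(u\alpha,u\beta,\gamma)=k(u\gamma,u\beta,\alpha)$ for $u\in\pr\A$. By Lemma~\ref{ext} this holds for all $u$. Take $u=1+tf$. The terms free of $t$ show that $k$ is totally symmetric. The terms linear in $t$ then give $k(f\alpha,\beta,\gamma)=k(\alpha,\beta,f\gamma)$. So $K$ is $\A$-bilinear, and $\kappa=K(1,1)$.
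\end{proof}

\subsection{Dual identities}

Assume \eqref{RB}. Taking the adjoint in the argument $a$ gives, as in \cite{Sz}, the operator identity
\begin{equation}\label{dual}
r\,b\,r=[r,\ell(b)]+\kappa b,\qquad b\in\A.
\end{equation}
Put
\[
m(\alpha,b)=r(\alpha)b-\alpha\,\ell(b),\qquad \alpha\star\gamma=r(\alpha)r(\gamma)+\kappa\alpha\gamma .
\]
Then \eqref{dual} reads $r(m(\alpha,b))=\kappa\alpha b-r(\alpha)\ell(b)$, and therefore
\begin{equation}\label{bal}
\begin{split}
m(\alpha,b)\diamond\gamma&=(\alpha\star\gamma)\,b-(\alpha\diamond\gamma)\,\ell(b),\\
m(\alpha,b)\star\gamma&=\kappa(\alpha\diamond\gamma)\,b-(\alpha\star\gamma)\,\ell(b).
\end{split}
\end{equation}
Both expressions are symmetric in $\alpha$ and $\gamma$.

\section{The obstruction to potentiality}\label{obs}

Let $\ell$ satisfy \eqref{RB}. Define
\begin{align}
s(a,b)&=\tr\bigl(a\,[\ell(b')+r(b)']\bigr)=\tr\bigl(r(a)b'-r(b)a'\bigr),\notag\\
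\Pi(\alpha,\gamma)&=r\bigl((\alpha\diamond\gamma)'\bigr)-(\alpha\star\gamma)'+\tfrac12\kappa'\alpha\gamma,\label{Pi}\\
\Phi(\alpha,a;\beta,b)&=\tr\bigl[b\,\Pi(\beta,a\,r(\alpha))-a\,\Pi(\alpha,b\,r(\beta))\bigr]-2s\bigl(a\,r(\alpha),b\,r(\beta)\bigr).\label{Phi}
\end{align}
The form $s$ is skew and $\Pi$ is symmetric. None of the three depends on $\la$.

\begin{proposition}\label{obstruction}
Condition {\rm(F2)} holds at $\la$ if and only if
\begin{equation}\label{tie}
\Phi(\alpha,u\alpha;\beta,u\beta)=0\qquad\text{for all }\alpha,\beta\in\A .
\end{equation}
\end{proposition}
\begin{proof}
The form $F$ is symmetric in its last three arguments. It is totally symmetric if and only if
\[
P:=F(\alpha;\alpha,\beta,\beta)-F(\beta;\beta,\alpha,\alpha)
\]
vanishes identically. Indeed, replace $\beta$ by $\alpha+t\beta$ in $P=0$. The terms linear in $t$ give $F(\beta;\alpha,\alpha,\alpha)=F(\alpha;\beta,\alpha,\alpha)$, so $F$ equals its symmetrization. We show that $P=2\Phi(\alpha,u\alpha;\beta,u\beta)$.

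Write $a=u\alpha$, $b=u\beta$, $q_\alpha=\alpha\,r(\alpha)$, $X=\alpha^\sharp$ and $Z=(\alpha\circ\alpha)^\sharp$. The definition of $T$ gives $P=G(\alpha,\beta)-G(\beta,\alpha)$, where
\[
G(\alpha,\beta)=\D_Xc(\alpha,\beta,\beta)-2\eta_X(\beta,\alpha\circ\beta)+\tfrac12\eta_Z(\beta,\beta).
\]
By \eqref{triple},
\[
\D_Xc(\alpha,\beta,\beta)=2\tr X'\bigl[\alpha\,r(\beta\ell(b))+\beta\,r(\alpha\circ\beta)+\kappa\alpha\beta b\bigr].
\]
We subtract $2\eta_X(\beta,\alpha\circ\beta)$ and use \eqref{dual} in the form $r(\beta\ell(b))-r(\beta)\ell(b)+\kappa\beta b=r(uq_\beta)$. The result is $2\tr X'[\alpha\,r(uq_\beta)-q_\beta\ell(a)]$. Hence
\[
G(\alpha,\beta)=\tr q_\beta\bigl[2u\,\ell(\alpha X')-2X'\ell(a)+Z'\bigr].
\]
By \eqref{RB} and \eqref{dual},
\[
Z=\ell(a)^2+2u\,r(\alpha)\ell(a)+2u\,r(uq_\alpha)-\kappa a^2 .
\]
Since $X=\ell(a)+u\,r(\alpha)$, it follows that
\begin{align*}
Z'-2X'\ell(a)&=2u\,r(\alpha)\ell(a)'+2u\,r(uq_\alpha)'+2u'r(uq_\alpha)-\kappa'a^2-2\kappa aa',\\
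\alpha X'&=\alpha\,\ell(a)'+a\,r(\alpha)'+u'q_\alpha .
\end{align*}
Therefore
\[
G(\alpha,\beta)=2\tr(uq_\beta W)+2\tr u'\bigl[q_\beta\,r(uq_\alpha)+q_\alpha\,r(uq_\beta)\bigr],
\]
where
\[
W=\ell\bigl(\alpha\,\ell(a)'+a\,r(\alpha)'\bigr)+r(\alpha)\ell(a)'+r(a\,r(\alpha))'-\kappa\alpha a'-\tfrac12\kappa'\alpha a .
\]
The second term of $G$ is symmetric in $\alpha,\beta$ and drops out of $P$. Substitute $a\,r(\alpha)'=(a\,r(\alpha))'-a'r(\alpha)$ in $W$. For any $\gamma$ we find
\begin{align*}
\tr(\gamma W)&=s(\gamma,a\,r(\alpha))+\tr\bigl[\ell(a)'\,(\alpha\diamond\gamma)-a'\,(\alpha\star\gamma)-\tfrac12\kappa'a\alpha\gamma\bigr]\\
&=s(\gamma,a\,r(\alpha))-\tr\bigl(a\,\Pi(\alpha,\gamma)\bigr).
\end{align*}
Taking $\gamma=uq_\beta=b\,r(\beta)$ and antisymmetrizing gives $P=2\Phi(\alpha,a;\beta,b)$.
\end{proof}

Now let $\phi\in\hat\A$, and let $\ia$ be a dense ideal with $\phi\ia\subset\A$. Write $\pr_\pm b=b'\pm\phi b$, and for $a,b\in\ia$ put
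\[
s_\phi(a,b)=\tr\bigl(a\,\ell(\pr_+b)-b\,\ell(\pr_+a)\bigr)=\tr\bigl(a\,[\ell(\pr_+b)+\pr_-r(b)]\bigr).
\]
Thus \eqref{new} holds for all $b\in\ia$ if and only if $s_\phi=0$, that is, if and only if $\ell\,\pr_+$ is self-adjoint on $\ia$. If $\Pi(\beta,\gamma)$ is replaced by $-2\phi\,r(\beta)r(\gamma)$ in \eqref{Phi}, one obtains
\begin{equation}\label{Phis}
\Phi(\alpha,a;\beta,b)=-2s_\phi\bigl(a\,r(\alpha),b\,r(\beta)\bigr),\qquad a,b\in\ia .
\end{equation}

\section{Characterization of pre-Frobenius manifolds}\label{man}

\subsection{Main theorem}

Consider the following condition on $\ell$.
\begin{itemize}
\item[(C)] The identity \eqref{RB} holds for some $\kappa\in\A$. Moreover, there are $\phi\in\hat\A$ and a dense ideal $\ia$ with $\phi\ia\subset\A$ such that \eqref{new} holds for all $b\in\ia$.
\end{itemize}

\begin{theorem}\label{main}
{\rm(A)} If $\ell$ satisfies {\rm(C)}, then it is potential, and on every admissible submanifold the following statements hold.
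\begin{itemize}
\item[(i)] For $1$-forms $\gamma$ with values in $\ia$, the Levi-Civita connection of $\eta$ is
\[
\nabla_{\alpha^\sharp}\gamma=\D_{\alpha^\sharp}\gamma+\alpha\,\ell(\gamma'+\phi\gamma)-\ell^*(\alpha)(\gamma'+\phi\gamma).
\]
\item[(ii)] The metric is flat.
\item[(iii)] The product $*$ is well defined, commutative and associative, and the tensors $c$ and $\nabla c$ are totally symmetric.
\item[(iv)] If the constant field $e=1$ is tangent, then it is a flat unit. So the counity $\alpha^\sharp\mapsto\tr\alpha$ is closed and the submanifold is pre-Frobenius. If $E=\la$ is tangent as well, the submanifold is a Frobenius manifold of charge $1$.
\end{itemize}

{\rm(B)} Let $\A$ be reduced, and let $\pr$ and $\ell$ be faithful. If $\ell$ is potential, then it satisfies {\rm(C)}. The element $\phi$ is unique, and $\kappa'=4\phi\kappa$.
\end{theorem}

\begin{corollary}
Let $\A$ be reduced and $\pr$ faithful. A Rota-Baxter operator of nonzero scalar weight is potential if and only if it satisfies \eqref{old}.
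\end{corollary}
\begin{proof}
If $\ell$ vanishes on an ideal, then by \eqref{RB} so does $\kappa$. Hence $\ell$ is faithful. The relation $\kappa'=4\phi\kappa$ forces $\phi=0$, and \eqref{old} extends from $\ia$ to $\A$ by density. The converse is (A).
\end{proof}

\begin{remark}
Part (A) is proved by identities in $\A$. It therefore applies also to the formal infinite-dimensional submanifolds of \cite{Sz}, with $1$-forms taken from $\ia^2$. For scalar $\kappa$, $\phi=0$ and $\ia=\A$ one recovers the main theorem of \cite{Sz}.
\end{remark}

\subsection{Sufficiency}

\begin{proof}[Proof of Theorem~\ref{main}{\rm(A)}]
For $\alpha\in\A$ and $\beta\in\ia$ put $\Gamma_\alpha\beta=m(\alpha,\pr_+\beta)$. By \eqref{new} and \eqref{dual},
\begin{equation}\label{Gam}
\Gamma_\alpha\beta=r(\alpha)\,\pr_+\beta+\alpha\,\pr_-r(\beta),\qquad
r(\Gamma_\alpha\beta)=\kappa\alpha\,\pr_+\beta+r(\alpha)\,\pr_-r(\beta).
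\end{equation}
In particular $\Gamma_\beta\gamma+\Gamma_\gamma\beta=(\beta\diamond\gamma)'$ for $\beta,\gamma\in\ia$.

(i) By \eqref{bal}, $\eta_\la(\Gamma_\alpha\beta,\gamma)$ is symmetric in $\alpha$ and $\gamma$. Hence, for $\beta,\gamma\in\ia$,
\[
\eta_{\alpha^\sharp}(\beta,\gamma)=-\eta_\la\bigl(\alpha,(\beta\diamond\gamma)'\bigr)=-\eta_\la(\Gamma_\alpha\beta,\gamma)-\eta_\la(\Gamma_\alpha\gamma,\beta).
\]
These two facts give $T(\alpha,\beta,\gamma)=-\eta_\la(\Gamma_\alpha\beta,\gamma)$ for arguments in $\ia$, and by density for all $\alpha$ and $\gamma$. By \eqref{koszul}, $\nabla_{\alpha^\sharp}\beta=-\Gamma_\alpha\beta$ for constant $\beta\in\ia$, and (i) follows.

(ii) Take constant $\alpha,\beta,\gamma\in\ia^2$. Then $\Gamma_\alpha\gamma$ and $\Gamma_\beta\gamma$ lie in $\ia$. The curvature $R(\alpha^\sharp,\beta^\sharp)\gamma$ is the antisymmetrization in $\alpha,\beta$ of $\Gamma_\alpha\Gamma_\beta\gamma-\Gamma_{\Gamma_\alpha\beta}\gamma$. Put $g=\pr_+\gamma$ and $h=\pr_-r(\gamma)=-\ell(g)$. By \eqref{Gam},
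\begin{align*}
\Gamma_\alpha\Gamma_\beta\gamma&=r(\alpha)\,\pr_+\bigl(r(\beta)g+\beta h\bigr)+\alpha\,\pr_-\bigl(\kappa\beta g+r(\beta)h\bigr),\\
\Gamma_{\Gamma_\alpha\beta}\gamma&=\bigl(\kappa\alpha\,\pr_+\beta+r(\alpha)\pr_-r(\beta)\bigr)g+\bigl(r(\alpha)\pr_+\beta+\alpha\,\pr_-r(\beta)\bigr)h .
\end{align*}
The difference equals
\[
r(\alpha)r(\beta)(g'+2\phi g)+(\alpha\diamond\beta)h'+\alpha\beta\bigl((\kappa g)'-2\phi\kappa g\bigr).
\]
It is symmetric in $\alpha$ and $\beta$, so the curvature vanishes.

(iii) Associativity and (F1) follow from Proposition~\ref{inv}. Put $\theta=2\phi\kappa-\frac12\kappa'$. Symmetrizing the second formula in \eqref{Gam} gives
\begin{equation}\label{Pith}
\Pi(\alpha,\gamma)=-2\phi\,r(\alpha)r(\gamma)+\theta\alpha\gamma,\qquad\alpha,\gamma\in\ia .
\end{equation}
Equivalently,
\[
r\bigl((\alpha\diamond\gamma)'\bigr)-(\alpha\star\gamma)'+2\phi\,(\alpha\star\gamma)=2\theta\alpha\gamma .
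\]
Replace $\alpha$ by $m(\alpha,b)$ with $b\in\ia$. By \eqref{bal} the left-hand side becomes symmetric in $\alpha$ and $\gamma$, hence so does the right-hand side. Since $b\in\ia$ is arbitrary,
\begin{equation}\label{th}
\theta\bigl(\gamma\,r(\alpha)-\alpha\,r(\gamma)\bigr)=0,\qquad\alpha,\gamma\in\ia .
\end{equation}
When \eqref{Pith} is inserted in \eqref{Phi}, the terms with $\theta$ cancel by \eqref{th}. So \eqref{Phis} holds for arguments in $\ia$. As $s_\phi=0$, we get $\Phi=0$ by density. By Proposition~\ref{obstruction}, (F2) holds for all $\la$.

(iv) If $1=\varepsilon^\sharp$, then $\eta_\la(\varepsilon\circ\beta,\gamma)=\eta_\la(\varepsilon,\beta\circ\gamma)=\tr(\beta\circ\gamma)=\eta_\la(\beta,\gamma)$. So $e$ is the unit. For constant $\beta\in\ia$ we have $\langle\beta,\nabla_{\alpha^\sharp}e\rangle=\tr\Gamma_\alpha\beta=0$, so $e$ is flat.

The components of $\eta$ and of $\circ$ are linear in $\la$. Hence for $E=\la$ we have $\Lie_E\eta=-\eta$ and $\Lie_E\circ=0$, which are the homogeneity conditions with $d=1$ in contravariant form. Finally, $\nabla\nabla E=0$ because $E$ is a homothety of a flat metric.
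\end{proof}

\subsection{Necessity}

In this subsection $\A$ is reduced, $\pr$ and $\ell$ are faithful, and $\ell$ is potential. By Proposition~\ref{inv}, \eqref{RB} holds. By Proposition~\ref{obstruction} and Lemma~\ref{ext}, \eqref{tie} holds for all $u\in\A$.

The difficulty is that \eqref{tie} ties the four arguments of $\Phi$ together. We first show that it forces $\Phi$ to be local in one pair of arguments, and then that $r$ is nowhere local.

Let $\Diff^1$ be the space of operators $L$ with $[[L,f],f]=0$ for all $f\in\A$. By polarization, these are the sums of a derivation and a multiplication. The space is stable under left and right composition with multiplications. Define operators $L_{a,\beta}$ by
\[
\Phi(\alpha,a;\beta,b)=\tr\bigl(b\,L_{a,\beta}(\alpha)\bigr).
\]

\begin{lemma}\label{sep}
For all $a,\beta\in\A$ we have $L_{a,\beta}\in\Diff^1$.
\end{lemma}
\begin{proof}
View $\Phi$ as a linear form on $\A^{\otimes4}$. It vanishes on the span $\Ss$ of the tensors $\alpha\otimes u\alpha\otimes\beta\otimes u\beta$, which is a unital subalgebra. Write $f_i$ for $f\in\A$ placed in the $i$-th factor. Setting one of $\alpha,u,\beta$ equal to $1+tf$, and the others equal to $1$, shows that $\Ss$ contains
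\[
f_1+f_2,\qquad f_2+f_4,\qquad f_3+f_4,\qquad f_1f_2,\qquad f_2f_4 .
\]
The first three elements show that $\A^{\otimes4}$ is spanned by the products $\sigma g_2$ with $\sigma\in\Ss$ and $g\in\A$.

Put $e_f=f_1-f_4$. Then $e_f$ and $e_ff_2$ lie in $\Ss$. By polarization $e_fg_2+e_gf_2\in\Ss$. Multiplying by $e_f$ gives $e_f^2g_2\in\Ss$. Hence $e_f^2\A^{\otimes4}\subset\Ss$. The vanishing of $\Phi$ on this ideal means that $[[L_{a,\beta},f],f]=0$.
\end{proof}

\begin{lemma}\label{nonloc}
If $g\in\A$ and $g\,r\in\Diff^1$, then $g=0$.
\end{lemma}
\begin{proof}
Write $g\,r=\xi+n$, with $\xi$ a derivation and $n\in\A$. Take $b=g$ in \eqref{dual} and multiply by $g$ on the left:
\[
(\xi+n)^2=[\xi,\ell(g)]+\kappa g^2 .
\]
The right-hand side is a multiplication. Commuting twice with any $a\in\A$ gives $2\xi(a)^2=0$. So $\xi=0$ and $n^2=\kappa g^2$.

In the localization $\A[g^{-1}]$ put $f=n/g$. There $r(a)=fa$ and $\kappa=f^2$, whence $\Pi(\alpha,\gamma)=-ff'\alpha\gamma$. Since $\A$ is reduced, the ideal $g\A$ embeds in $\A[g^{-1}]$.

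Take $u=g^3$ in \eqref{tie}. The two expressions containing $\Pi$ lie in $g\A$ and agree in the localization, so they cancel. The remaining term is a multiple of $s(x,y)$ with $x=g^2n\alpha^2$ and $y=g^2n\beta^2$. The element $r(x)y'-r(y)x'$ also lies in $g\A$, and computing it in the localization gives
\[
\tr\bigl[w\bigl(\alpha^2(\beta^2)'-(\alpha^2)'\beta^2\bigr)\bigr]=0,\qquad w=(gn)^3 .
\]
Squares span $\A$, so $2wb'+w'b=0$ for all $b$. Taking $b=1$ gives $w'=0$, and then $w\,\pr\A=0$. As $\pr$ is faithful, $w=0$. Thus $g^2r=gn=0$. As $\ell$ is faithful, $g^2=0$, and so $g=0$.
\end{proof}

\begin{lemma}\label{kill}
If an operator $S$ satisfies $S\,a\,r\in\Diff^1$ for all $a\in\A$, then $S=0$.
\end{lemma}
\begin{proof}
Fix $b\in\A$ and let $J=S[r,b]$, which lies in $\Diff^1$. By \eqref{dual}, both $S\,r\,(ba)\,r$ and $S\,b\,r\,a\,r$ are congruent to $S\kappa ab$ modulo $\Diff^1$. Hence $J\,a\,r\in\Diff^1$ for all $a$.

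For $f\in\A$, the commutator $[J,f]$ is a multiplication and $[J,f]\,r\in\Diff^1$. It vanishes by Lemma~\ref{nonloc}. So $J$ itself is a multiplication, and the same lemma gives $J=0$.

Applying this to $Sa$ in place of $S$, we get $S\,a\,[r,b]=0$ for all $a$ and $b$. Thus every $g\in\im S^*$ satisfies $g[r,b]=0$ for all $b$, which says that $g\,r$ is a multiplication. By Lemma~\ref{nonloc}, $g=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}{\rm(B)}]
Fix $\beta_1,\beta_2\in\A$ and define
\[
S(\gamma)=r(\beta_2)\,\Pi(\beta_1,\gamma)-r(\beta_1)\,\Pi(\beta_2,\gamma).
\]
The last two terms of \eqref{Phi} depend on $\beta$ and $b$ only through $b\,r(\beta)$. Hence
\[
\Phi\bigl(\alpha,a;\beta_1,b\,r(\beta_2)\bigr)-\Phi\bigl(\alpha,a;\beta_2,b\,r(\beta_1)\bigr)=\tr\bigl(b\,S(a\,r(\alpha))\bigr).
\]
In other words, $S\,a\,r=r(\beta_2)L_{a,\beta_1}-r(\beta_1)L_{a,\beta_2}$. Lemmas~\ref{sep} and~\ref{kill} give $S=0$. Since $\Pi$ is symmetric, it follows that
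\[
r(\beta_2)r(\gamma_2)\,\Pi(\beta_1,\gamma_1)=r(\beta_1)r(\gamma_1)\,\Pi(\beta_2,\gamma_2).
\]
Let $\ia$ be the ideal generated by the products $r(\beta)r(\gamma)$. It is dense, because $\ell$ is faithful. By the last identity, the rule $r(\beta)r(\gamma)\mapsto-\frac12\Pi(\beta,\gamma)$ extends to a well-defined $\A$-linear map $\ia\to\A$. So there is $\phi\in\hat\A$ with $\phi\ia\subset\A$ and $\Pi(\beta,\gamma)=-2\phi\,r(\beta)r(\gamma)$. Therefore \eqref{Phis} holds.

Fix $a_0,b_0\in\ia$, and define an operator $S_0$ by $s_\phi(a_0x,b_0y)=\tr(y\,S_0(x))$. By \eqref{Phis},
\[
-2\,r(\beta)\,S_0\,a\,r=b_0L_{a_0a,\beta}\in\Diff^1\qquad\text{for all }a,\beta\in\A .
\]
Lemma~\ref{kill} gives $r(\beta)S_0=0$ for all $\beta$, so $S_0=0$. Taking $x=y=1$ yields $s_\phi(a_0,b_0)=0$. This proves (C).

Finally, let $(\phi,\ia)$ be any pair as in (C), and let $x,\gamma\in\ia$. By \eqref{th} and density, the operator $(\theta x\gamma)\,r$ is a multiplication. Lemma~\ref{nonloc} gives $\theta\ia^2=0$. So $\theta=0$, that is, $\kappa'=4\phi\kappa$. Now \eqref{Pith} determines $\phi$ uniquely.
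\end{proof}

\section{Frobenius manifolds on the space of Laurent series}\label{lau}

\subsection{The endomorphisms}

Let $\A=\C\cc{x}$ and let $\varpi$ be a nonzero formal differential. Put $\tr a=\res(a\varpi)$ and $a'=da/\varpi$. Every linear map that is continuous in the $x$-adic topology has an adjoint.

A \emph{coordinate} is an element $p$ of valuation $\pm1$, so that $\A=\C\cc{p}$ or $\A=\C\cc{p^{-1}}$. Let $[a]_{\geq0}$ be the part of $a$ with nonnegative powers of $p$, and put $\ell_0(a)=[a]_{\geq0}-\frac12a$. For any $\delta\in\A$, the operator $a\mapsto\ell_0(\delta a)$ satisfies \eqref{RB} with $\kappa=\delta^2/4$ \cite[Section 3]{Sz}. The following converse is proved in Appendix~\ref{app}.

\begin{proposition}\label{RBclass}
A continuous operator on $\C\cc{x}$ satisfying \eqref{RB} is either a multiplication or has the form $a\mapsto\ell_0(\delta a)$, for some coordinate $p$ and some $\delta\in\A$.
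\end{proposition}

\begin{theorem}\label{class}
A nonzero continuous operator $\ell$ on $\C\cc{x}$ is potential if and only if, for some coordinate $p$,
\[
\ell(a)=[Qh^2a]_{\geq0}-\tfrac12Qh^2a,\qquad\varpi=h\,dp,
\]
where $Q$ is a nonzero polynomial in $p$ of degree at most two.
\end{theorem}
\begin{proof}
By Theorem~\ref{main} we have to find the operators that satisfy (C). Multiplications are excluded by Lemma~\ref{nonloc}. So $\ell(a)=\ell_0(\delta a)$ with $\delta\neq0$, and necessarily $\phi=\kappa'/4\kappa=\delta'/2\delta$. Put $Q=\delta/h^2=\sum_kQ_kp^k$. Then
\[
\tr\bigl(a\,\ell(\pr_+b)\bigr)=\res\bigl(ha\,\ell_0\mathcal Q(hb)\,dp\bigr),\qquad\mathcal Q=Q\,\pr_p+\tfrac12Q_p .
\]
Both $\ell_0$ and $\mathcal Q$ are skew-adjoint for the pairing $\res(ab\,dp)$. So the above form is symmetric if and only if $\mathcal Q$ commutes with $\ell_0$. This means that $\mathcal Q$ preserves the series in nonnegative powers of $p$ and also the series in negative powers. We have
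\[
\mathcal Q\,p^j=\sum_k\bigl(j+\tfrac k2\bigr)Q_k\,p^{j+k-1}.
\]
The case $j=0$ forces $Q_k=0$ for $k<0$, and the case $j=-1$ forces $Q_k=0$ for $k>2$. Conversely, if $Q=Q_0+Q_1p+Q_2p^2$, the formula shows that both subspaces are preserved.
\end{proof}

\begin{remark}
The substitution $\alpha\mapsto h\alpha$ identifies the structure \eqref{data} with the one for $h=1$. There remain four types, according to whether $Q$ has no root, a double root, one simple root or two simple roots. The two families of \cite[Section 6]{Sz} belong to the first two types. If $Q$ has odd valuation, the weight $Q^2h^4/4$ is non-constant for every $h$. So no choice of the trace brings this case under the theorem of \cite{Sz}.
\end{remark}

\subsection{Spaces of rational functions}

Let $\A=\C\cc{p^{-1}}$ and $h=1$, with $\res$ normalized as the coefficient of $p^{-1}$. Then $\alpha^\sharp=[f\alpha]_{\geq0}-f[\alpha]_{\geq0}$, where $f=Q\la_p$. Suppose that $f=U/V$ with coprime polynomials and $\deg U>\deg V$. We claim that
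\begin{equation}\label{image}
\im\sharp=\{W/V:\ W\in\C[p],\ \deg W<\deg U\}.
\end{equation}
Indeed, $V\alpha^\sharp$ is a polynomial, and $\alpha^\sharp=f[\alpha]_{<0}-[f\alpha]_{<0}$ has lower degree than $f$. Conversely, write $W=VG_1-UG_2$ with polynomials $G_1,G_2$. Then $\alpha=G_1/f=G_2+W/U$ satisfies $\alpha^\sharp=W/V$.

With this $\alpha$ one finds that the scalar product of $X,Y\in\im\sharp$ is $\sum_{U=0}\res XY\,dp/(Q\la_p)$. This is the Landau-Ginzburg metric for the differential $dp/\sqrt Q$.

\begin{example}
Let $Q=p$. Take the rational functions $\la=p^n+\dots$, $n\geq1$, with a pole of fixed order $k\geq0$ at $0$ and with movable poles of fixed orders elsewhere. By \eqref{image} they form an admissible submanifold. The field $1$ is tangent to it, so it is pre-Frobenius. Without movable poles these are the superpotentials of types $B$ and $D$, see \cite{Zuo}.
\end{example}

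\begin{example}
Let $Q=p^2-1$. Take the rational functions with a pole of fixed order $n\geq1$ at infinity and free leading coefficient, with poles of fixed orders $k_\pm\geq0$ at $\pm1$, and with movable poles of fixed orders elsewhere. This submanifold is admissible by \eqref{image}, and both $1$ and $\la$ are tangent to it. So it is a Frobenius manifold of charge $1$. Without movable poles, and with $p=\cos2\varphi$, these are the superpotentials of the extended affine Weyl groups of types $B$, $C$, $D$ \cite{DSZZ}.
\end{example}

\subsection{Sharpness of the assumptions}

None of the three assumptions of Theorem~\ref{main}(B) can be dropped. If $\pr=0$, every operator is potential. For the other two assumptions, let $H=\C\cc{p^{-1}}$ with $\pr=\pr_p$, and let $\res$ be the coefficient of $p^{-1}$.

\begin{example}[Nilpotents]
Let $\A=H[\epsilon]/(\epsilon^2)$ with $\tr(a_0+\epsilon a_1)=\res a_1$, and let
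\[
\ell(a_0+\epsilon a_1)=-\tfrac12a_0+\epsilon\bigl(\tfrac12a_1+pa_0'\bigr).
\]
This operator equals $\frac12$ on the subalgebra $\epsilon H$ and $-\frac12$ on the complementary subalgebra $\{a-\epsilon pa':a\in H\}$. So it has weight $\frac14$ and is faithful. One computes
\begin{gather*}
r(b)=\tfrac12b_0-\epsilon\bigl(\tfrac12b_1+(pb_0)'\bigr),\qquad\ell(b')+r(b)'=-2\epsilon b_0',\\
\Pi(\beta,\gamma)=2\epsilon(\beta_0\gamma_0)',\qquad\Phi(\alpha,a;\beta,b)=\res\bigl(b_0\alpha_0(a_0\beta_0)'\bigr).
\end{gather*}
Hence \eqref{tie} holds, and $\ell$ is potential.

The only dense ideal is $\A$. Modulo $\epsilon$, equation \eqref{new} forces $\phi\in\epsilon H$. Such a $\phi$ drops out of \eqref{new}, which becomes $b_0'=0$. So (C) fails.
\end{example}

\begin{example}[An operator that is not faithful]
Let $\A=H\times H$ with $\tr a=\res a_1+\res a_2$. Let $\ell_1(a)=\ell_0(pa)$ be the potential operator on $H$ with $Q=p$ and $\phi=1/2p$, and put
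\[
\ell(a_1,a_2)=\bigl(\ell_1(a_1),\ \res a_1\bigr).
\]
Since $\res\bigl(\ell_1(a)b+a\ell_1(b)\bigr)=\res a\,\res b$, the identity \eqref{RB} holds with $\kappa=(p^2/4,0)$. The adjoint is $r(\beta)=(r_1(\beta_1)+\res\beta_2,\,0)$, where $r_1=-p\,\ell_0$.

We have $r_1(\gamma_1')-r_1(\gamma_1)'=-p^{-1}r_1(\gamma_1)$. Together with \eqref{Pith} for $\ell_1$, this gives $\Pi(\beta,\gamma)=-p^{-1}r(\beta)r(\gamma)$ for all $\beta\in\A$ and $\gamma\in H\times0$. Hence $\Phi$ is given by \eqref{Phis} with the form $s_\phi$ of $\ell_1$, which is zero. So $\ell$ is potential.

The points $\la=(p^2+yp+z,\,w)$ with $y,z,w\in\C$ and $y\neq0$ form an admissible submanifold, on which
\[
dy^\sharp=2\pr_z+2\pr_w,\qquad dz^\sharp=2\pr_y+y\pr_z+y\pr_w,\qquad dw^\sharp=2\pr_y+y\pr_z .
\]
In the coordinates $y$, $w$ and $t=z-w-y^2/4$ the covariant metric is $dy\,dw-dt^2/y$. A metric $dy\,dw-g(y)^2dt^2$ is flat only if $g''=0$, so this one is not flat. By Theorem~\ref{main}(A), condition (C) fails. Thus, without faithfulness, even flatness does not follow from the other axioms.
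\end{example}

\appendix

\section{Rota-Baxter operators on Laurent series}\label{app}

We prove Proposition~\ref{RBclass}. For nonzero weight we use Atkinson's description of a Rota-Baxter operator by a subalgebra \cite{Atk}. Let $\Oo=\C[[x]]$.

\subsection*{Weight zero}

We show that $\ell=0$. By \eqref{RB}, $R=\im\ell$ is a subalgebra, $N=\ker\ell$ is an $R$-module, and $\vartheta\colon\ell(a)\mapsto a+N$ is a surjective derivation $R\to\A/N$.

Suppose that $R$ contains some $y=\ell(a)\neq0$ of positive valuation. Then $\ell(y^na)=y^{n+1}/(n+1)$ for all $n\geq0$. By continuity $R\supset y\C[[y]]$, and on this subspace $\vartheta(f)=(df/dy)\,a$. The space $V=\{v:y^nv\in N\text{ for some }n\}$ does not contain $a$. It is a vector space over the field $K=\C\cc{y}[R]$, which is the field of fractions of $R$ and is finite over $\C\cc{y}$.

Modulo $V$, the derivation $\vartheta$ extends to $K$. It agrees with $f\mapsto(df/dy)\,a$ on $\C\cc{y}$, and hence on $K$. By surjectivity some $f\in K$ satisfies $df=dy/y$. This is impossible, because $dy/y$ has nonzero residue.

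So $R\cap x\Oo=0$, and by continuity $N\supset x^k\Oo$ for some $k$. If $R\not\subset\Oo$, then the $R$-module $N$ is all of $\A$. Otherwise $R$ is a subalgebra of dimension at most one, so $R\subset\C$, and \eqref{RB} gives $\ell(a)^2=0$. In both cases $\ell=0$.

\subsection*{Nonzero weight}

Let $\mathcal B=\A[t]/(t^2-\kappa)$. By \eqref{RB}, $R=\{\ell(a)+ta:a\in\A\}$ is a closed subalgebra of $\mathcal B$. It is unbounded and does not contain $1$. If $\kappa$ is not a square, $\mathcal B$ is a field. If $\kappa=\delta^2/4$, we replace $\ell$ by $\ell\,\delta^{-1}$ and assume $\kappa=\frac14$. Then $\mathcal B=\A\times\A$ and $R=\{(\ell_+(a),\ell_-(a))\}$, where $\ell_\pm=\ell\pm\frac12$.

We claim that $R$ contains no invertible element $y$ of $\mathcal B$ with $y^n\to0$. Otherwise $\mathcal B$ is finite-dimensional over $\C\cc{y}$, and $R$ is a closed $\C[[y]]$-submodule. So $R$ is the direct sum of its largest $\C\cc{y}$-subspace $V\neq0$ and a bounded module. The space $V$ is an ideal of $R$. Being a finite-dimensional algebra without nilpotents, it has a unit of its own, which differs from $1$.

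Hence $\mathcal B=\A\times\A$ and, up to the order of the factors, $V=K\times0$ for a closed subfield $K$. The map $(a_1,a_2)\mapsto a_1-a_2$ is a bijection $R\to\A$. So $K$ contains elements of every sufficiently negative valuation, and thus $K=\A$. Then $R=V$, which has no invertible elements. This proves the claim.

Apply the claim to $\ell(a)+ta$ for small $a\neq0$. It shows that $\mathcal B$ is not a field, and that one of $\ell_\pm$ vanishes on some $x^k\Oo$. Changing the sign of $\ell$ if necessary, we assume that $\ell_-$ does.

The images $\A_\pm$ of $\ell_\pm$ are subalgebras, and $\ker\ell_-$ is an $\A_+$-module. If $\A_+\not\subset\Oo$, then $\ell_-=0$ and $\ell$ is a multiplication. So let $\A_+\subset\Oo$. Then $\A_-\cap\Oo=\ell_-(\Oo)$ is a finite-dimensional subalgebra, hence it lies in $\C$.

In particular $R\cap\C^2$ is a one-dimensional subalgebra not containing $(1,1)$. It is therefore spanned by $(1,0)$ or by $(0,1)$. Consequently $R=\A_+\times\A_-$ and $\A=\A_+\oplus\A_-$, with $\ell_+$ the projection onto $\A_+$.

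Since $\A_+\subset\Oo$, the algebra $\A_-$ contains an element $w$ of valuation $-1$, and $\A_-=w\C[w]\oplus(\A_-\cap\Oo)$. There are two cases.
\begin{itemize}
\item If $\A_-=w\C[w]$, then $\A_+=\Oo$, and $\ell=\ell_0$ for $p=1/w$.
\item If $\A_-=\C[w]$, then $\A_+$ is a subalgebra complementary to $\C$ in $\Oo$ and containing $x^k\Oo$. So $\A_+=x\Oo$, and $\ell=-\ell_0$ for $p=w$.
\end{itemize}
Absorbing the sign into $\delta$ completes the proof.

\end{document}
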